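\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Dsg}{{\rm D}_{\rm sg}}
\newcommand{\Dqc}{{\rm D}_{\rm qc}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tH}{\widetilde H}
\newcommand{\ka}{\mathcal A}
\newcommand{\kb}{\mathcal B}
\newcommand{\kc}{\mathcal C}
\newcommand{\kd}{\mathcal D}
\newcommand{\kh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
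\newcommand{\kq}{\mathcal Q}
\newcommand{\ks}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Derived Torelli for K3 surfaces with rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Du Val K3 surface is a projective surface with rational double
points whose minimal resolution is a K3 surface. We prove that two
such surfaces have equivalent bounded derived categories if and only
if the Mukai lattices of their resolutions admit a Hodge isometry
matching the lattices of exceptional curves. We also determine which
isometries come from equivalences. The proof rests on the fact that a
derived equivalence between any two projective surfaces with rational
double points lifts canonically to their minimal resolutions.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Du Val surface} we mean a normal complex projective surface
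$X$ with at most rational double points. It is a \emph{Du Val K3
surface} if its minimal resolution $\pi\colon\tX\to X$ is a K3
surface.

Nodal quartics and Kummer surfaces $A/\pm1$ are the classical
examples. Such surfaces cannot be avoided in moduli theory, since they
are the polarized K3 surfaces whose periods lie on the discriminant.

For smooth K3 surfaces it is well understood how much of the geometry
is retained by the bounded derived category $\Db(X)$ of coherent
sheaves. By the derived Torelli theorem of Mukai and Orlov
\cite{Mu,Or1}, two of them are derived equivalent exactly when their
Mukai lattices $\tH(X,\ZZ)$ are Hodge isometric. The isometries that
come from equivalences are those preserving the orientation of the
positive directions \cite{HLOY,HMS2}.

A singular surface can be replaced by its canonical smooth stack, as
in Kawamata's work \cite{Ka}. By the McKay correspondence \cite{KV},
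however, the derived category of that stack is $\Db(\tX)$, which does
not remember the contracted curves. The category $\Db(X)$ itself is
more delicate. Ballard \cite{Ba} showed that it determines a
Gorenstein projective variety with ample or antiample canonical
bundle. For K3 surfaces the closest earlier work is that of Yoshioka
\cite{Y}, who uses moduli of perverse coherent sheaves to construct
Fourier--Mukai transforms adapted to contractions of $(-2)$-curves. To
our knowledge, the Fourier--Mukai partners of Du Val K3 surfaces have
not been classified.

There are two difficulties. First, the pull-back of a bounded complex
on $X$ is usually unbounded, so an equivalence between singular
surfaces does not obviously say anything about their resolutions.
Second, a Hodge isometry is induced by many equivalences between the
resolutions, and an arbitrary one has no reason to descend. We
overcome the first by reconstructing $\Db(\tX)$ from $\Db(X)$, and the
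second by moving through stability conditions for which the
exceptional curves have very small mass.

\medskip

To state the results, let $\Delta_X\subset\tH(\tX,\ZZ)$ be the set of
classes $(0,E,0)$ of the irreducible exceptional curves $E\subset\tX$,
and let $R_X$ be the root lattice they span.

\smallskip

\noindent{\bf Theorem 1.} \emph{Let $X$ be a Du Val K3 surface and $Y$
any complex projective variety. Then $\Db(X)\simeq\Db(Y)$ if and only
if $Y$ is a Du Val K3 surface and there is a Hodge isometry
$\tH(\tX,\ZZ)\simeq\tH(\tY,\ZZ)$ mapping $R_X$ onto $R_Y$.
(Theorem \ref{thm:torelli})}

\smallskip

The root lattice cannot be omitted. Two Du Val K3 surfaces may have
isomorphic resolutions and Hodge isometric integral cohomology without
being derived equivalent (Remark \ref{rem:examples}). The necessity of
the condition comes from a statement that holds in every Kodaira
dimension.

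\medskip

\noindent{\bf Theorem 2.} \emph{Let $X$ and $Y$ be Du Val surfaces.
Every equivalence $\Db(X)\simeq\Db(Y)$ lifts, uniquely up to
isomorphism, to an equivalence $\Db(\tX)\simeq\Db(\tY)$ that matches
the sheaves $\ko_E(-1)$ on the exceptional curves. In particular,
$\Aut(\Db(X))$ is the stabilizer in $\Aut(\Db(\tX))$ of the set of
these sheaves. (Theorem \ref{thm:lift})}

\smallskip

For K3 surfaces an equivalence therefore acts, through its lift, on
Mukai lattices. The image of this action can be described completely.

\medskip

\noindent{\bf Theorem 3.} \emph{Let $X$ and $Y$ be Du Val K3 surfaces.
A Hodge isometry $\tH(\tX,\ZZ)\simeq\tH(\tY,\ZZ)$ comes from an
equivalence $\Db(X)\simeq\Db(Y)$ if and only if it preserves
orientation and maps $\Delta_X$ onto $\Delta_Y$.
(Theorem \ref{thm:realize})}

\smallskip

We do not determine the kernel of the action. Already for smooth $X$
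this is the subject of Bridgeland's conjecture \cite{Br}.

\medskip

\noindent{\bf Theorem 4.} \emph{A Du Val K3 surface has finitely many
Fourier--Mukai partners among all complex projective varieties. Their
number can be arbitrarily large even when the minimal resolution has
no non-trivial partner. (Corollary \ref{cor:finite}, Proposition
\ref{prop:many})}

\medskip

The paper is organized as follows. Section \ref{sect:lift} treats
arbitrary Du Val surfaces. We find a full subcategory of $\Db(\tX)$,
not closed under shifts, on which $\pi_*$ is an equivalence onto
$\Db(X)$. Its dg structure can be expressed in terms of $X$ alone
(Proposition \ref{prop:fibre}), and Theorem 2 follows.

Section \ref{sect:stab} contains the proof of Theorem 3. The point is
that the sheaves $\ko_E(-1)$ stay stable along suitable paths of
stability conditions. Here we use Mukai's lemma in the form given by
Huybrechts, Macr\`i and Stellari \cite{HMS1}: the stable factors of a
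rigid object are spherical. In Section \ref{sect:FM} we deduce
Theorems 1 and 4 and give examples.

\smallskip

The non-positive truncation of the singularity category, which enters
Proposition \ref{prop:fibre}, has been used to study noncommutative
resolutions of affine singularities; see Kalck and Yang \cite{KY} and
Booth \cite{Bo}. Degenerations of stability conditions in which some
objects become massless are studied in \cite{BPPW,RV}.

\section{Du Val surfaces: Lifting equivalences to the
resolution}\label{sect:lift}

In this section $X$ is an arbitrary Du Val surface. We show that
$\Db(\tX)$, together with the functor $\pi_*$, can be recovered from
$\Db(X)$.

Varieties are integral and functors between derived categories are
derived. Equivalences of triangulated categories are exact and
$\CC$-linear. We write $\Hom^i(F,G)=\Hom(F,G[i])$.

\subsection{The kernel of the direct image}

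The singularities of $X$ are rational and $\pi$ is crepant. Hence
$\pi_*\pi^*\simeq{\rm id}$, and $\pi^!P\simeq\pi^*P$ for perfect $P$.
By adjunction and Grothendieck duality, $\pi_*$ induces isomorphisms
\begin{equation}\label{eq:adj}
\Hom^i(\pi^*P,F)\simeq\Hom^i(P,\pi_*F),\qquad
\Hom^i(F,\pi^*P)\simeq\Hom^i(\pi_*F,P)
\end{equation}
for all $P\in\Perf(X)$ and $F\in\Db(\tX)$.

For an irreducible exceptional curve $E$ put $S_E:=\ko_E(-1)$. Then
$\pi_*S_E=0$, and since $\omega_{\tX}$ is trivial on $E$, Serre
duality reads
\begin{equation}\label{eq:serre}
\Hom^i(S_E,F)\simeq\Hom^{2-i}(F,S_E)^*.
\end{equation}
Let $\kk_X\subset\Db(\tX)$ be the kernel of $\pi_*$ and let $\kc_X$ be
the category of sheaves in $\kk_X$. The following lemma is well known.

\begin{lem}\label{lem:kernel}
{\rm i)} The category $\kc_X$ is abelian of finite length, and its
simple objects are the $S_E$.

{\rm ii)} A bounded above complex of coherent sheaves is killed by
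$\pi_*$ if and only if all its cohomology sheaves lie in $\kc_X$.
\end{lem}

\begin{proof}
i) A sheaf $0\ne K\in\kc_X$ is supported on the exceptional locus and
has no cohomology. So it is pure of dimension one, $\chi(K)=0$, and
its subsheaves have $\chi\le0$. Thus $K$ is semistable for any
polarization.

Conversely, let $K'$ be a stable one-dimensional sheaf supported on
the exceptional locus with $\chi(K')=0$. By negative definiteness,
${\rm c}_1(K')\cdot E<0$ for some exceptional $E$, so that
$\chi(S_E,K')>0$. By \eqref{eq:serre} there is a non-zero map between
$S_E$ and $K'$ in one direction, and by stability it is an
isomorphism. Hence $\kc_X$ is the category of semistable
one-dimensional sheaves with $\chi=0$ on the exceptional locus, and
the stable ones are the $S_E$.

ii) The fibres of $\pi$ have dimension at most one, so the spectral
sequence with terms $R^p\pi_*\kh^q(K)$ degenerates.
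\end{proof}

In particular, the $S_E$ generate $\kk_X$. We shall also use that
$\pi_*$ induces an equivalence
\begin{equation}\label{eq:quot}
\Db(\tX)/\kk_X\simeq\Db(X);
\end{equation}
see \cite[Thm.\ 2.14]{BB}.

\subsection{A section of the direct image}

The following subcategory will take the place of the unbounded
pull-back.

\begin{definition}
Let $\kb_X\subset\Db(\tX)$ be the full subcategory of all $F$ such
that $\Hom^j(F,S_E)=0$ for all $j\ne1$ and all exceptional curves $E$.
\end{definition}

Clearly $\kb_X$ contains $\pi^*\Perf(X)$. If a morphism $F\to F'$ has
its cone in $\pi^*\Perf(X)$, then $F\in\kb_X$ if and only if
$F'\in\kb_X$. Moreover, $\kb_X$ contains the powers $L^j$, $j\ge0$, of
a very ample line bundle $L$ on $\tX$. So $\kb_X$ generates $\Db(\tX)$
as a thick subcategory \cite[Thm.\ 4]{Or3}.

For $F\in\Db(\tX)$ define $QF$ by the distinguished triangle
\begin{equation}\label{eq:Q}
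\pi^*\pi_*F\longrightarrow F\longrightarrow QF\longrightarrow
\pi^*\pi_*F[1].
\end{equation}
The complex $QF$ is bounded above, has coherent cohomology, and
satisfies $\pi_*QF=0$.

\begin{lem}\label{lem:vanish}
If $F,F'\in\kb_X$, then
\[
\Hom^i(F',QF)=0\ \text{ for } i\ge1
\qquad\text{and}\qquad
\Hom^i(QF,F')=0\ \text{ for } i\le1 .
\]
\end{lem}

\begin{proof}
Assume $QF\ne0$ and let $m$ be maximal with $\kh^m(QF)\neq0$. By Lemma
\ref{lem:kernel} this sheaf has a quotient $S_E$, so
$\Hom^{-m}(QF,S_E)\ne0$. Since $\pi_*S_E=0$, adjunction and
\eqref{eq:Q} identify this group with $\Hom^{-m}(F,S_E)$. Hence
$m=-1$. Consequently, each truncation $\tau_{\ge-n}QF$ is an iterated
extension of objects $S_E[j]$ with $j\ge1$.

As $\tX$ is smooth and $F'$ is bounded, for fixed $i$ the two groups
in question do not change when $QF$ is replaced by $\tau_{\ge-n}QF$
with $n\gg0$. Now $\Hom^i(F',S_E[j])$ vanishes unless $i=1-j\le0$. By
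\eqref{eq:serre}, $\Hom^i(S_E[j],F')$ vanishes unless $i=j+1\ge2$.
\end{proof}

\begin{prop}\label{prop:section}
The restriction $\pi_*\colon\kb_X\to\Db(X)$ is an equivalence of
additive categories.
\end{prop}

\begin{proof}
For $F,F'\in\kb_X$ the triangle \eqref{eq:Q} gives an exact sequence
\[
\Hom(QF,F')\to\Hom(F,F')\to\Hom(\pi_*F,\pi_*F')\to\Hom^1(QF,F').
\]
The outer terms vanish by Lemma \ref{lem:vanish}, so the functor is
fully faithful.

Let $M$ be a reflexive sheaf on $X$. Following Artin and Verdier
\cite{AV}, consider the quotient $F$ of $\kh^0(\pi^*M)$ by its torsion
subsheaf. Then $\Hom(F,S_E)\subset\Hom(M,\pi_*S_E)=0$. Since $F$ is
torsion free, also $\Hom^2(F,S_E)\simeq\Hom(S_E,F)^*=0$. Thus
$F\in\kb_X$. Locally over $X$ the sheaf $F$ is a quotient of a trivial
bundle, so $R^1\pi_*F=0$. The natural map from $M$ to the torsion free
sheaf $\pi_*F$ is an isomorphism outside a finite set, hence an
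isomorphism because $M$ is reflexive. So $M$ lies in the essential
image.

Next let $G\to G'\to P\to G[1]$ be a distinguished triangle in
$\Db(X)$ with $P$ perfect. If $G'\simeq\pi_*F'$ with $F'\in\kb_X$,
then by \eqref{eq:adj} the map $G'\to P$ comes from a map
$F'\to\pi^*P$. Its fibre belongs to $\kb_X$ and has direct image $G$.
In the same way, lifting $P[-1]\to G$ shows that $G'$ is in the
essential image if $G$ is.

Hence the essential image is closed under isomorphisms in the
singularity category $\Dsg(X):=\Db(X)/\Perf(X)$. Since $X$ is
Gorenstein, every object of $\Dsg(X)$ is isomorphic to a maximal
Cohen--Macaulay sheaf \cite[Prop.\ 1.23]{Or2}, and such a sheaf is
reflexive.
\end{proof}

\subsection{Reconstruction of the resolution}

Proposition \ref{prop:section} recovers the morphisms of degree zero
between objects of $\kb_X$. To recover all of them we pass to dg
enhancements.

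Let $\kd$ be the standard enhancement of $\Db(X)$, let $\kp\subset\kd$
be the full subcategory of perfect complexes, and let $\ks:=\kd/\kp$
be the Drinfeld quotient \cite{Dr}. Denote by $\tau_{\le0}\ks$ the dg
category with the same objects whose morphism complexes are the
canonical truncations of those of $\ks$. We consider the homotopy
fibre product
\[
\widehat\kd:=\kd\times^h_{\ks}\tau_{\le0}\ks .
\]
Let $\kb$ be the full dg subcategory of the standard enhancement of
$\Db(\tX)$ on the objects of $\kb_X$. We choose the models so that
$\pi_*$ is a dg functor.

\begin{prop}\label{prop:fibre}
The dg categories $\kb$ and $\widehat\kd$ are quasi-equivalent in such
a way that $\pi_*$ corresponds to the projection $\widehat\kd\to\kd$.
\end{prop}

\begin{proof}
Let $\kp'\subset\kb$ consist of the objects of $\pi^*\Perf(X)$ and put
$\kq:=\kb/\kp'$. The functor $\pi_*$ restricts to a quasi-equivalence
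$\kp'\to\kp$ and gives a commutative square
\[
\xymatrix{\kb\ar[r]^{\pi_*}\ar[d]&\kd\ar[d]\\ \kq\ar[r]&\ks.}
\]
Fix $F,F'\in\kb$. By the construction of the Drinfeld quotient, the
fibre of the map $\kb(F,F')\to\kq(F,F')$ is the bar complex computing
$\kb(-,F')\otimes^{\bf L}_{\kp'}\kb(F,-)$. The analogous formula holds
for the right vertical arrow. By \eqref{eq:adj}, $\pi_*$ induces a
quasi-isomorphism between the two fibres. So the square is homotopy
cartesian on morphism complexes.

It follows that the cone of
\begin{equation}\label{eq:compare}
\kq(F,F')\longrightarrow\ks(\pi_*F,\pi_*F')
\end{equation}
agrees with the cone of $\kb(F,F')\to\kd(\pi_*F,\pi_*F')$. By
\eqref{eq:Q} the latter is ${\rm RHom}(QF,F')[1]$, which by Lemma
\ref{lem:vanish} has cohomology only in degrees $\ge1$.

Next we compute the source of \eqref{eq:compare}. Its cohomology
groups are morphism spaces in the Verdier quotient
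$\Db(\tX)/\pi^*\Perf(X)$. By Neeman's theorem \cite[Thm.\ 2.1]{Ne},
this quotient embeds fully faithfully in $\Dqc(\tX)/\pi^*\Dqc(X)$. The
right orthogonal of $\pi^*\Dqc(X)$ is the kernel of $\pi_*$, and
\eqref{eq:Q} is the associated localization triangle. Therefore
\[
H^i\kq(F,F')\simeq\Hom^i(F,QF'),
\]
and this vanishes for $i\ge1$ by Lemma \ref{lem:vanish}.

Thus \eqref{eq:compare} identifies its source with the truncation
$\tau_{\le0}$ of its target. Together with the essential surjectivity
in Proposition \ref{prop:section}, this shows that both arrows in
\[
\kq\longleftarrow\tau_{\le0}\kq\longrightarrow\tau_{\le0}\ks
\]
are quasi-equivalences. They are compatible with the maps to $\ks$, so
$\widehat\kd\simeq\kd\times^h_\ks\kq$.

We have seen that $\kb\to\kd\times^h_\ks\kq$ induces
quasi-isomorphisms on morphism complexes. An object of the target is a
triple $(G,F,\varphi)$, where $\varphi\colon G\to\pi_*F$ is an
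isomorphism in $H^0\ks$. Choose $F'\in\kb$ and an isomorphism
$u\colon\pi_*F'\to G$. Since $H^0\kq\to H^0\ks$ is an equivalence,
$\varphi u$ comes from an isomorphism $F'\to F$ in $H^0\kq$. So the
triple is isomorphic to the image of $F'$.
\end{proof}

\subsection{(Auto)equivalences}

Let $Y$ be a second Du Val surface. Its minimal resolution is again
denoted by $\pi$. We call an equivalence $\Db(\tX)\to\Db(\tY)$
\emph{adapted} if it induces a bijection between the isomorphism
classes of the sheaves $S_E$ on the two sides.

\begin{thm}\label{thm:lift}
For every equivalence $\Phi\colon\Db(X)\to\Db(Y)$ there is an adapted
equivalence $\widetilde\Phi\colon\Db(\tX)\to\Db(\tY)$, unique up to
isomorphism, such that
\[
\pi_*\circ\widetilde\Phi\simeq\Phi\circ\pi_* .
\]
Every adapted equivalence arises in this way from a unique $\Phi$, up
to isomorphism.
\end{thm}

\begin{proof}
The bounded derived category of a projective variety of positive
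dimension has a strongly unique enhancement \cite[Thm.\ 2.14]{LO}.
That is, $\Phi$ is induced by a quasi-equivalence of the standard
enhancements. An object $G$ is perfect if and only if
$\bigoplus_i\Hom^i(G,G')$ is finite-dimensional for all $G'$, so
$\Phi$ preserves perfect complexes. It therefore induces a
quasi-equivalence between the fibre products $\widehat\kd$ for $X$ and
for $Y$. By Proposition \ref{prop:fibre} we obtain a quasi-equivalence
between the dg categories $\kb$ which intertwines $\pi_*$ and
$\Phi\circ\pi_*$.

All derived categories involved are idempotent complete, and $\kb_X$
and $\kb_Y$ generate $\Db(\tX)$ and $\Db(\tY)$ as thick subcategories.
Passing to perfect dg modules thus gives an equivalence
$\widetilde\Phi$ with
$\pi_*\circ\widetilde\Phi\simeq\Phi\circ\pi_*$. It maps $\kb_X$ onto
$\kb_Y$ and $\kk_X$ onto $\kk_Y$.

To see that it is adapted, we claim that
\[
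\kc_X=\{K\in\kk_X \mid \Hom^j(F,K)=0\text{ for all }F\in\kb_X,\
j\ne1\}.
\]
The inclusion $\subset$ follows from Lemma \ref{lem:kernel}. For the
converse take a very ample $L\in\kb_X$. For $K\in\kk_X$ the first
inclusion gives $\Hom^{j+1}(L,K)\simeq\Hom^1(L,\kh^j(K))$. This space
has dimension $L\cdot{\rm c}_1(\kh^j(K))$, which is positive unless
$\kh^j(K)=0$. This proves the claim. So $\widetilde\Phi$ restricts to
an equivalence $\kc_X\simeq\kc_Y$, which matches the simple objects.

For uniqueness, let $\Psi$ be an adapted autoequivalence of $\Db(\tX)$
with $\pi_*\circ\Psi\simeq\pi_*$. It preserves $\kb_X$, and by
Proposition \ref{prop:section} its restriction to $\kb_X$ is
isomorphic to the identity. Hence $F\mapsto\Psi(F^\vee)^\vee$ is
isomorphic to the identity on the ample sequence formed by the
$L^{-j}$, $j\ge0$. By Orlov's extension theorem
\cite[Prop.\ 4.23]{Hu} it is isomorphic to the identity on all of
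$\Db(\tX)$, and so is $\Psi$.

Finally, an adapted equivalence maps $\kk_X$ onto $\kk_Y$ by Lemma
\ref{lem:kernel}. It therefore descends uniquely by \eqref{eq:quot}.
\end{proof}

\begin{remark}
By uniqueness, $\Phi\mapsto\widetilde\Phi$ respects composition. It
does not send the shift to the shift. For instance, if $X$ has a
single node with exceptional curve $E$, the lift of $[1]$ is
$T_{S_E}[1]$, where $T_{S_E}$ is the spherical twist.
\end{remark}

\section{Du Val K3 surfaces: Realizing Hodge isometries}
\label{sect:stab}

From now on $X$ is a Du Val K3 surface. By Theorem \ref{thm:lift},
constructing equivalences amounts to finding adapted equivalences of
resolutions. We shall control the images of the sheaves $S_E$ by
keeping them stable.

\subsection{Stability conditions on the resolution}

We write $v(F)=(r,c,d)$ for the Mukai vector, with pairing
\[
\langle(r,c,d),(r',c',d')\rangle=c\cdot c'-rd'-r'd .
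\]
Thus $v(S_E)=(0,E,0)$. Let $N\subset\tH(\tX,\ZZ)$ be the lattice of
algebraic classes. A \emph{root} is a class $\delta\in N$ with
$\delta^2=-2$.

Consider the vectors in $N\otimes\CC$ whose real and imaginary parts
span a positive plane. Let $P^+(\tX)$ be the connected component of
this set containing $\exp(i\omega)$ for $\omega$ ample. Let
$P_0^+(\tX)\subset P^+(\tX)$ be the complement of the hyperplanes
orthogonal to roots. A vector $\Omega$ is identified with the central
charge $Z(F)=\langle\Omega,v(F)\rangle$.

We need four known facts.

\smallskip

(A) There is a connected component $\Stab^\dag(\tX)$ of the space of
stability conditions for which $\Stab^\dag(\tX)\to P_0^+(\tX)$ is a
Galois covering. Its deck transformations are given by
autoequivalences acting trivially on cohomology \cite[Thm.\ 1.1]{Br}.

(B) For a rational ample class $\omega$ with $\omega^2>2$ there is
$\sigma_\omega\in\Stab^\dag(\tX)$ with central charge $\exp(i\omega)$.
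Its heart $\ka_\omega$ is the tilt of the category of coherent sheaves
at $\omega$-slope zero \cite[Sect.\ 6, 7]{Br}. In particular,
$\ka_\omega$ contains all torsion sheaves. Its objects are
concentrated in degrees $-1$ and $0$, and their $\kh^{-1}$ is torsion
free.

(C) Every orientation preserving Hodge isometry between the Mukai
lattices of two smooth projective K3 surfaces is induced by an
equivalence mapping $\Stab^\dag$ onto $\Stab^\dag$. Indeed, it is
induced by a composition of shifts, isomorphisms, line bundle twists,
spherical twists in $\ko$ and in $\ko_C(-1)$ for $(-2)$-curves $C$,
and transforms given by fine moduli spaces of stable sheaves
\cite{Or1,HLOY}. Each of these respects $\Stab^\dag$ by
\cite[Appendix]{Ha}.

(D) For any stability condition, the stable factors of an object $F$
with $\Hom^1(F,F)=0$ are spherical \cite[Prop.\ 2.9]{HMS1}. Their
Mukai vectors are therefore roots.

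\begin{lem}\label{lem:semistable}
Let $\omega$ be a rational ample class with $\omega^2>3$ and
$\omega\cdot E\le1$. Then $S_E$ is $\sigma_\omega$-semistable of phase
$1/2$.
\end{lem}

\begin{proof}
The central charge is
$Z(r,c,d)=r\omega^2/2-d+i\,\omega\cdot c$, so $S_E\in\ka_\omega$ has
phase $1/2$. Suppose $F\subset S_E$ is a stable subobject of larger
phase, so that ${\rm Re}\,Z(F)<0$. Then $F$ is a sheaf, and
$v(F)=(r,c,d)$ satisfies
\[
0\le\omega\cdot c\le\omega\cdot E\le1,\qquad c^2-2rd\ge-2 .
\]
The Hodge index theorem gives $c^2<1$. If $r>0$, then
\[
{\rm Re}\,Z(F)\ge\frac{r^2\omega^2-c^2-2}{2r}>0,
\]
a contradiction. So $F$ is torsion. The kernel of the sheaf map
$F\to S_E$ is the torsion free sheaf $\kh^{-1}(S_E/F)$, hence zero.
Thus $F\simeq\ko_E(k)$ with $k\le-1$, and
${\rm Re}\,Z(F)=-k-1\ge0$. This is again a contradiction.
\end{proof}

\subsection{The period domain of the singular surface}

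The lattice $N_0:=R_X^\perp\subset N$ has signature $(2,\rho(X))$, so
$P^+(\tX)\cap(N_0\otimes\CC)$ is connected.

\begin{definition}
Let $U(X)$ be the set of all $\Omega\in P^+(\tX)\cap(N_0\otimes\CC)$
such that every root orthogonal to $\Omega$ belongs to $R_X$.
\end{definition}

We shall use the following finiteness property twice. For a compact
set $C\subset P^+(\tX)$, only finitely many roots $\delta$ satisfy
$|\langle\Omega,\delta\rangle|\le1$ for some $\Omega\in C$. Indeed,
the projection of such a $\delta$ to the positive plane of $\Omega$ is
bounded. Since $\delta^2=-2$, so is its projection to the negative
definite complement. Both bounds are uniform on $C$.

\begin{lem}\label{lem:U}
The set $U(X)$ is open in $N_0\otimes\CC$ and connected. It contains
$\exp(ih)$ whenever $h$ is the pull-back of an ample class on $X$ with
$h^2>2$.
\end{lem}

\begin{proof}
If a root $(r,c,d)$ is orthogonal to $\exp(ih)$, then $h\cdot c=0$ and
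$d=rh^2/2$. Hence $c^2\le0$ and $c^2-r^2h^2=-2$. This forces $r=d=0$
and $c^2=-2$. By Riemann--Roch, $c$ or $-c$ is effective. Being
orthogonal to $h$, it is a sum of exceptional curves. Thus
$\exp(ih)\in U(X)$.

In particular, each root outside $R_X$ defines a proper complex
hyperplane in $N_0\otimes\CC$. These hyperplanes form a locally finite
family in $P^+(\tX)\cap(N_0\otimes\CC)$, so their complement is open
and connected.
\end{proof}

When $X$ is singular, the points of $U(X)$ lie outside $P_0^+(\tX)$,
and we have to perturb them. Let $a_X\in R_X\otimes\QQ$ be the class
with $a_X\cdot E=1$ for every exceptional curve $E$.

\begin{lem}\label{lem:gap}
Let $C\subset U(X)$ be compact. For all sufficiently small
$\varepsilon>0$, all $\Omega\in C$ and all roots $\delta$, one has
$\Omega+i\varepsilon a_X\in P_0^+(\tX)$ and
\[
|\langle\Omega+i\varepsilon a_X,\delta\rangle|\ge\varepsilon .
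\]
\end{lem}

\begin{proof}
A root $\delta\in R_X$ is, up to sign, a sum of exceptional curves. So
its pairing with $\Omega+i\varepsilon a_X$ is a non-zero integral
multiple of $i\varepsilon$.

Choose $0<\varepsilon_0\le1$ such that the compact set of all
$\Omega+i\varepsilon a_X$ with $\Omega\in C$ and
$0\le\varepsilon\le\varepsilon_0$ lies in $P^+(\tX)$. On this set the
inequality holds for all but finitely many roots. For each remaining
root $\delta\notin R_X$, the function $|\langle\Omega,\delta\rangle|$
has a positive minimum on $C$. So the inequality holds for it as well
once $\varepsilon$ is small.
\end{proof}

\begin{prop}\label{prop:stable}
Let $C$ and $\varepsilon$ be as in Lemma \ref{lem:gap}. Let
$\sigma_t$, $t\in[0,1]$, be a path in $\Stab^\dag(\tX)$ with central
charges in $C+i\varepsilon a_X$. If $S_E$ is $\sigma_0$-semistable of
phase $1/2$, then it is $\sigma_t$-stable of phase $1/2$ for all $t$.
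\end{prop}

\begin{proof}
Along the path $Z_t(S_E)=i\varepsilon$. Suppose $S_E$ is
$\sigma_t$-semistable. By (D), the Mukai vectors of its stable factors
are roots, so by Lemma \ref{lem:gap} each factor has
$|Z_t|\ge\varepsilon$. These numbers add up to $\varepsilon$. Hence
there is only one factor, and $S_E$ is stable.

Semistability is a closed condition, and stability of an object with
primitive Mukai vector is an open condition \cite[Prop.\ 9.4]{Br}. So
$S_E$ is stable for all $t$. Its phase varies continuously and its
central charge is constant, so the phase is constant.
\end{proof}

\subsection{Construction of equivalences}

We can now prove Theorem 3.

\begin{thm}\label{thm:realize}
Let $X$ and $Y$ be Du Val K3 surfaces and let
$g\colon\tH(\tX,\ZZ)\to\tH(\tY,\ZZ)$ be a Hodge isometry. There is an
equivalence $\Phi\colon\Db(X)\to\Db(Y)$ with $\widetilde\Phi_*=g$ if
and only if $g$ preserves orientation and $g(\Delta_X)=\Delta_Y$.
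\end{thm}

\begin{proof}
The conditions are necessary because $\widetilde\Phi$ is adapted and
because equivalences of smooth projective K3 surfaces preserve
orientation \cite{HMS2}.

Suppose they hold. Then $g(a_X)=a_Y$ and $g(U(X))=U(Y)$. Choose
pull-backs $h_X$ and $h_Y$ of ample classes on $X$ and $Y$, both of
square $>3$. By Lemma \ref{lem:U} there is a compact, path connected
set $C\subset U(X)$ containing $\exp(ih_X)$ and $g^{-1}\exp(ih_Y)$ in
its interior.

For small rational $\varepsilon>0$ the classes
\[
\omega_X:=h_X+\varepsilon a_X,\qquad \omega_Y:=h_Y+\varepsilon a_Y
\]
are ample and satisfy the assumptions of Lemma \ref{lem:semistable}
for all exceptional curves. Write
\[
\exp(i\omega_X)=\Omega_X+i\varepsilon a_X,\qquad
\Omega_X:=(1,ih_X,-\omega_X^2/2)\in N_0\otimes\CC,
\]
and define $\Omega_Y$ in the same way. As $\varepsilon\to0$, these
vectors tend to $\exp(ih_X)$ and $\exp(ih_Y)$. Fix $\varepsilon$ so
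small that $\Omega_X$ and $g^{-1}\Omega_Y$ lie in $C$ and that Lemma
\ref{lem:gap} applies to both $C$ and $g(C)$.

Choose a path $\Omega_t$ in $C$ from $\Omega_X$ to $g^{-1}\Omega_Y$.
By (A), the path $\Omega_t+i\varepsilon a_X$ lifts to a path
$\sigma_t$ in $\Stab^\dag(\tX)$ with $\sigma_0=\sigma_{\omega_X}$. By
Lemma \ref{lem:semistable} and Proposition \ref{prop:stable}, every
$S_E$ is $\sigma_1$-stable of phase $1/2$. The same results, applied
to a constant path on $\tY$, show that $S_{E'}$ is
$\sigma_{\omega_Y}$-stable of phase $1/2$ for every exceptional curve
$E'\subset\tY$.

By (C), $g$ is induced by an equivalence
$\Psi\colon\Db(\tX)\to\Db(\tY)$ with
$\Psi(\sigma_1)\in\Stab^\dag(\tY)$. The central charge of
$\Psi(\sigma_1)$ is $\exp(i\omega_Y)$. By (A), we may compose $\Psi$
with a cohomologically trivial autoequivalence and assume
$\Psi(\sigma_1)=\sigma_{\omega_Y}$.

Now let $g(0,E,0)=(0,E',0)$. The objects $\Psi(S_E)$ and $S_{E'}$ are
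$\sigma_{\omega_Y}$-stable of the same phase, and
$\chi(\Psi(S_E),S_{E'})=2$. By Serre duality there is a non-zero
morphism between them in one direction, so they are isomorphic. Hence
$\Psi$ is adapted, and $\Psi\simeq\widetilde\Phi$ for some $\Phi$ by
Theorem \ref{thm:lift}.
\end{proof}

\begin{cor}
The homomorphism $\Phi\mapsto\widetilde\Phi_*$ maps $\Aut(\Db(X))$
onto the group of orientation preserving Hodge isometries of
$\tH(\tX,\ZZ)$ that permute $\Delta_X$.\qed
\end{cor}

\section{Fourier--Mukai partners}\label{sect:FM}

A \emph{Fourier--Mukai partner} of $X$ is a complex projective variety
$Y$ with $\Db(Y)\simeq\Db(X)$. No assumption is made on its dimension
or its singularities. We classify the partners of a Du Val K3 surface
and compare them with those of its resolution.

\subsection{The Torelli theorem}

We recall two facts on singularity categories from
\cite[Sect.\ 2]{Or4} and \cite[Appendix A]{KMV}. First, skyscraper
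sheaves of distinct singular points are non-zero, mutually orthogonal
objects of $\Dsg(Y)$. Second, if $Y$ is Gorenstein with isolated
singularities, then the idempotent completion of $\Dsg(Y)$ is
\begin{equation}\label{eq:sg}
\bigoplus_{y\in{\rm Sing}(Y)}\underline{\rm CM}(\widehat\ko_{Y,y}),
\end{equation}
the sum of the stable categories of maximal Cohen--Macaulay modules.

\begin{lem}\label{lem:partner}
Every Fourier--Mukai partner $Y$ of a Du Val K3 surface $X$ is a Du
Val K3 surface.
\end{lem}

\begin{proof}
On $X$ one has $\Hom(P,G)^*\simeq\Hom(G,P[2])$ for perfect $P$,
functorially in $G\in\Db(X)$. Since equivalences preserve perfect
complexes, the functor $G\mapsto\Hom(\ko_Y,G)^*$ on $\Db(Y)$ is
represented by $\ko_Y[2]$. It is also represented by the dualizing
complex. Hence $Y$ is a Gorenstein surface.

The category \eqref{eq:sg} for $X$ is Krull--Schmidt with finitely
many indecomposable objects. It cannot contain infinitely many
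mutually orthogonal non-zero objects. So $Y$ has only finitely many
singular points, and in particular it is normal. Applying
\eqref{eq:sg} to $Y$, we see that each $\widehat\ko_{Y,y}$ has finite
Cohen--Macaulay type. A normal complex surface singularity with this
property is a quotient singularity \cite[Ch.\ 11]{Yo}, and Gorenstein
quotient surface singularities are rational double points.

Theorem \ref{thm:lift} now gives $\Db(\tY)\simeq\Db(\tX)$, so $\tY$ is
a K3 surface \cite[Cor.\ 10.2]{Hu}.
\end{proof}

\begin{thm}\label{thm:torelli}
Let $X$ be a Du Val K3 surface and $Y$ a complex projective variety.
The following are equivalent:

{\rm i)} $\Db(X)\simeq\Db(Y)$.

{\rm ii)} $Y$ is a Du Val K3 surface and there is a Hodge isometry
$g\colon\tH(\tX,\ZZ)\to\tH(\tY,\ZZ)$ with $g(R_X)=R_Y$.
\end{thm}

\begin{proof}
Given an equivalence $\Phi$, Lemma \ref{lem:partner} and Theorem
\ref{thm:lift} show that ii) holds with $g=\widetilde\Phi_*$.

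Conversely, let $g$ be as in ii). The Hodge isometry
${\rm id}_{H^0\oplus H^4}\oplus-{\rm id}_{H^2}$ preserves $R_Y$ and
reverses orientation. So we may assume that $g$ preserves orientation.
Both $g(\Delta_X)$ and $\Delta_Y$ are systems of simple roots of
$R_Y$, so they differ by an element of its Weyl group. This group acts
on $\tH(\tY,\ZZ)$ by orientation preserving Hodge isometries. Hence we
may also assume $g(\Delta_X)=\Delta_Y$, and Theorem \ref{thm:realize}
applies.
\end{proof}

\subsection{The number of partners}

Lemma \ref{lem:partner} and Theorem \ref{thm:lift} reduce finiteness
to known results on smooth surfaces.

\begin{cor}\label{cor:finite}
A Du Val K3 surface has only finitely many Fourier--Mukai partners up
to isomorphism.
\end{cor}

\begin{proof}
If $Y$ is a partner of $X$, then $\tY$ is one of the finitely many
partners of $\tX$ \cite{BM}. The contraction $\tY\to Y$ is determined
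by the face of the nef cone of $\tY$ whose relative interior contains
the pull-backs of ample classes. By \cite{St}, there is a rational
polyhedral cone $\Pi$ inside the nef cone whose translates under
$\Aut(\tY)$ contain all rational nef classes. The relative interior of
each face of $\Pi$ lies in that of a single face of the nef cone. So
there are finitely many contractions up to $\Aut(\tY)$.
\end{proof}

A smooth projective K3 surface of Picard number at least $12$ is
determined by its transcendental lattice, and so has no non-trivial
partner \cite{Mu}. Its contractions behave quite differently.

\begin{prop}\label{prop:many}
Let $d\ge2$ have $\tau$ distinct prime factors. There are $2^{\tau-1}$
pairwise non-isomorphic, derived equivalent Du Val K3 surfaces, each
with two singular points of type $E_8$. They all have the same minimal
resolution, which has Picard number $17$.
\end{prop}

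\begin{proof}
We adapt Oguiso's construction in Picard number one \cite{Og}. Write
the K3 lattice as $U^{\oplus3}\oplus E_8(-1)^{\oplus2}$, where $U$ is
the hyperbolic plane. Let $h\in U^{\oplus3}$ be primitive of square
$2d$, and let $T$ be its orthogonal complement in $U^{\oplus3}$. Give
$T$ a very general Hodge structure of K3 type. Then $T$ has no
non-zero Hodge classes and its only Hodge isometries are $\pm1$.

The discriminant form of $\ZZ h$ has $2^\tau$ isometries, so there are
$2^\tau$ ways to glue $T\oplus\ZZ h$ to an even unimodular lattice.
Each of the resulting lattices is isomorphic to $U^{\oplus3}$. By the
surjectivity of the period map, each gluing gives a K3 surface with
transcendental lattice $T$ and N\'eron--Severi lattice
$\ZZ h\oplus E_8(-1)^{\oplus2}$. After changing the marking by a sign
and by reflections, $h$ is nef. A multiple of $h$ then defines a
contraction to a Du Val K3 surface of Picard number one with root
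lattice $E_8(-1)^{\oplus2}$.

An isomorphism between two of these singular surfaces preserves $h$
and the root lattice, and it acts on $T$ by $\pm1$. So the two gluings
agree up to sign. Choosing one gluing from each such pair gives
$2^{\tau-1}$ non-isomorphic surfaces. Their resolutions have Picard
number $17$ and the same transcendental lattice, so they are
isomorphic.

Every isometry of the discriminant form of $U\oplus\ZZ h$ is induced
by an isometry of this lattice \cite[Thm.\ 1.14.2]{Ni}. Hence, for any
two gluings, the identity of $T\oplus E_8(-1)^{\oplus2}$ extends to a
Hodge isometry of Mukai lattices. Now apply Theorem
\ref{thm:torelli}.
\end{proof}

\begin{remark}\label{rem:examples}
i) In the above construction one can replace $E_8^{\oplus2}$ by the
even unimodular lattice $D_{16}^+$, keeping $T$ and the gluing. This
yields a surface $X'$ with one singular point, of type $D_{16}$. It
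has the same minimal resolution as the corresponding surface $X$ with
two points of type $E_8$. Moreover, $H^2(X,\ZZ)$ and $H^2(X',\ZZ)$ are
the orthogonal complements of the exceptional curves, so both are
$U^{\oplus3}$ with the same Hodge structure. Nevertheless
$\Db(X)\not\simeq\Db(X')$, because $R_X\not\simeq R_{X'}$.

ii) Let $E_1$ and $E_2$ be $(-2)$-curves on a smooth projective K3
surface with $E_1\cdot E_2=1$. Their classes are conjugate under the
Weyl group. So the two nodal surfaces obtained by contracting $E_1$ or
$E_2$ are derived equivalent.
\end{remark}

\end{document}
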